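\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Permanent trapping and faster-than-power-law nonequilibrium relaxation
in the Swendsen-Wang algorithm at a first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that Swendsen-Wang relaxation at a first-order
phase transition follows a power law, which gives way to a plateau when the
transition is strong. We treat this problem rigorously for the
two-dimensional (2D) $q$-state Potts model at its transition temperature,
for all sufficiently large $q$. In the thermodynamic limit, the algorithm
started from the perfectly-disordered or perfectly-ordered state stays in the
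corresponding pure phase forever. The plateaus are given by the equilibrium
susceptibility and magnetization of the pure phases. They are approached with
an error at most of order $\exp[-c(\log t)^{4/3}]$, so the asymptotic
relaxation is faster than any power. In a box of side $L$ with the matching
boundary condition, these initial states equilibrate in $L^{o(1)}$ steps. The
proof does not use monotonicity of the dynamics, which fails for this
algorithm.
\end{abstract}

\maketitle

\section{Introduction}

The nonequilibrium relaxation (NER) method identifies a phase transition
from the evolution of a large system prepared in a simple state~\cite{OI}.
Nonomura and Tomita~\cite{NT} applied it to the Swendsen-Wang (SW)
algorithm~\cite{SW}. From simulations they proposed three relaxation laws: a
stretched exponential for second-order transitions, a simple exponential for
the Berezinsky-Kosterlitz-Thouless (BKT) transition, and a power law for
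first-order transitions. In the 2D Potts model they found an approximate power
law at $q=5$, and for $q\ge6$ plateaus which they attributed to trapping in a
pure phase. Simulations cannot decide whether such a plateau is permanent in
an infinite system, or by which law it is finally approached.

Rigorous work on the SW algorithm at this transition concerns the worst
initial state. The relaxation time on an $L\times L$ torus is exponential in
$L$, for large $q$~\cite{BCT} and in fact for all $q>4$~\cite{GL}. With a free
or monochromatic boundary and large $q$ it is at most
$\exp(L^{o(1)})$~\cite{GL}. The bottleneck on the torus does not imply
trapping in the NER setting. Its equilibrium weight is $e^{-O(L)}$, whereas
the two initial states have weight $e^{-cL^2}$.

The closest result for these initial states is due to Gheissari and
Sinclair~\cite{GS}. They proved fast equilibration within a phase at large
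$q$ for the single-bond random-cluster dynamics, using its monotonicity.
Phase ordering is also understood for the low-temperature Ising Glauber
dynamics~\cite{GSly}, which is monotone too, and for Potts dynamics on
complete and random graphs~\cite{BGZ,LS}. The SW algorithm on the lattice is
neither monotone nor local, and we know of no such result for it.

Here we prove permanent trapping for large $q$, identify the plateaus, and
show that no power law survives at long times. The value $q=5$ and the BKT
transition are not covered.

The article is organized as follows. Section II states the theorem. Section
III contains equilibrium estimates. In Sec.~IV we show that the algorithm
loses relative entropy quickly unless long phase boundaries are present. In
Sec.~V we exclude such boundaries by an induction on scales and complete the
proof. Sections VI and VII contain a discussion and a summary.

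\section{Formulation}

\subsection{Model and main result}

At the transition temperature, one SW step opens each bond with equal end
spins with probability $p=\sqrt q/(1+\sqrt q)$. This gives a bond
configuration $\omega_t$. Each cluster of $\omega_t$ then receives an
independent uniform spin, which gives $\sigma_t$. The perfectly-disordered
state has all bonds closed and independent spins. The perfectly-ordered state
has all bonds open and equal spins. On the $L\times L$ torus let
$m=L^{-2}\sum_x s(\sigma_x)$, where the unit vectors $s(1),\dots,s(q)$ form a
regular simplex.

The disordered and ordered phases are the infinite-volume free and wired
random-cluster measures~\cite{Grimmett}. Let $\chi_{\rm dis}<\infty$ be the
mean size of the cluster of the origin in the former. Let $m_{\rm ord}>0$ be
the probability that this cluster is infinite in the latter. This is the jump
of the magnetization, computed by Baxter~\cite{Baxter}.

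\begin{theorem}
There is $q_0$ such that for every integer $q\ge q_0$ the following holds with
some $c=c(q)>0$. Put
\[
\delta(t)=c^{-1}\exp[-c(\log t)^{4/3}].
\]
In (a)--(c), take any $t\ge1$ and any torus of side $L\ge t^8$.

(a) From the perfectly-disordered state,
$\bigl|L^2\langle|m(t,L)|^2\rangle-\chi_{\rm dis}\bigr|\le\delta(t)$.

(b) From the perfectly-ordered state,
$\bigl|\langle|m(t,L)|\rangle-m_{\rm ord}\bigr|\le\delta(t)+c^{-1}L^{-1/2}$.

(c) From either state, the law of $\omega_t$ in a square of side $t^2$ is
within $\delta(t)$ of the corresponding phase in total variation.

(d) Consider an $L\times L$ box, either with free boundary and the
perfectly-disordered start, or with monochromatic boundary and the
perfectly-ordered start. The total variation distance to equilibrium tends to
zero as $L\to\infty$, uniformly in $t\ge\exp[c^{-1}(\log L)^{6/7}]$.
\end{theorem}

Below, $C$ denotes absolute constants, which may change from line to line,
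and $q$ exceeds an absolute constant. Independence of $q$ matters when the
induction is started. Distances are in the maximum norm, and
$\varepsilon=q^{-1/3}$. We use without comment the FKG inequality, the domain
Markov property and planar duality for the random-cluster
measure~\cite{Grimmett}.

\subsection{Common description of the two initial states}

For a finite subgraph $D$ of the square lattice let
$\phi_D(\xi)\propto q^{|\xi|/2+k(\xi)}$, where $\xi$ is a set of edges and
$k(\xi)$ is its number of clusters. We use two chains on a connected $D$.

In case (D) the spins sit on the sites of $D$, and $\xi=\omega$.

In case (O) the spins sit on the faces of $D$, the outer spin is fixed, and
$\xi$ consists of the edges of $D$ dual to closed bonds. Given $\xi_t$, the
spin differences across edges form a uniformly random divergence-free
$\mathbb Z_q$-valued flow on $\xi_t$. If $S_t$ is the support of this flow,
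then $\xi_{t+1}=S_t\cup\eta_{t+1}$, where $\eta_{t+1}$ contains each edge
independently with probability $1-p\le q^{-1/2}$.

In both cases the equilibrium law of $\xi$ is $\phi_D$, and the initial state
of the theorem is $\xi_0=\emptyset$. We write $\pi$ for the joint equilibrium
law of $(\sigma,\xi)$. The SW algorithm alternately resamples $\xi$ given
$\sigma$ and $\sigma$ given $\xi$ under $\pi$. The same description applies on
the torus, where no spin is fixed and the flow has zero homology.

Let $\Lambda$ be a rectangle. The clusters of $\xi$ are separated from the
dual clusters by loops on the medial lattice, and $\phi_\Lambda$ gives weight
$\sqrt q$ to each loop. An edge of the medial lattice is a \emph{corner}, that
is, an incident pair of a site and a face. The length $|\gamma|$ of a loop is
its number of corners. Call a loop \emph{large} if its diameter is at least
$n$, and define
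\[
W_n(\xi)=\sum_{\gamma\ {\rm large}}|\gamma|,\qquad
M_n(\tau)=\max_{t\le\tau}W_n(\xi_t).
\]
Each of these is either zero or at least $n$. Our main task is to bound
$M_n$.

\section{Equilibrium estimates}

\subsection{Weights of loops}

Sites and faces form two copies of the square lattice, and we call both
\emph{points}. A set $A$ of points is identified with the graph it induces on
these two lattices. Its loop partition function is $q^{|A|/2}e^{F(A)}$, where
\[
F(A)=\log\sum_{\xi}q^{|\xi|/2+k(\xi)-|A|}.
\]
The function $F$ is additive over components and increases with the graph.

A family $\Gamma$ of loops of a configuration is \emph{complete} if it
contains every loop that surrounds one of its members. The large loops form a
complete family. Let $A(\Gamma)$ consist of the sites of $\Lambda$ inside an
even number of loops of $\Gamma$, and of the faces inside an odd number. The
corners not on $\Gamma$ are exactly the $4|A(\Gamma)|$ corners of these
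points. Hence the probability $\phi_\Lambda(\Gamma)$ that all loops of
$\Gamma$ are present is
\begin{equation}\label{weight}
\phi_\Lambda(\Gamma)=e^{F(A(\Gamma))-F(\Lambda)}
\prod_{\gamma\in\Gamma}q^{1/2-|\gamma|/8}.
\end{equation}
The next lemma is a form of the usual large-$q$ Peierls estimate~\cite{LMR}.

\begin{lemma}\label{peierls}
(i) Under any $\phi_D$, the cluster of a given site reaches distance $r\ge1$
with probability at most $\varepsilon^r$.

(ii) If $n\ge C$ and the sides of $\Lambda$ are at most $q^{n^{0.7}}$, then
$\phi_\Lambda(W_n\ge w)\le2q^{-w/32}$ for all $w$.
\end{lemma}

\begin{proof}
Add the loops of a complete family one at a time, outer loops first. When
$\gamma$ is added, the set $I$ of points of $A$ inside $\gamma$ is replaced by
the set $I^*$ of points of the other kind inside $\gamma$. The shift by
$(\frac12,\frac12)$ embeds $I^*$ in $I$. So the new value of $F$ is at most
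$F(A\setminus I)+F(I)\le F(A)$, and the exponential factor in
Eq.~(\ref{weight}) is at most one.

For (i) we may enlarge $D$ to a rectangle. The outermost loop around the site
then encloses at least $r+1$ rows or columns. Each of them contains a site
outside the image of $I^*$, so $|\gamma|=4(|I|-|I^*|)\ge4(r+1)$. The
probability is therefore at most
$\sum_{k>r}C^kq^{(1-k)/2}\le\varepsilon^r$.

For (ii), sum over the possible families of large loops:
\[
\E\,q^{W_n/32}\le
\exp\Bigl[4|\Lambda|\sum_{k\ge n}2^kq^{1/2-3k/32}\Bigr]\le2 .\qedhere
\]
\end{proof}

We often use the following standard consequence of (i). Suppose that
$D'\subset D$ have the same edges at all sites at distance less than $r$ from
a set $S$. Then $\phi_D$ and $\phi_{D'}$ can be coupled so that
\begin{equation}\label{mix}
\Prob(\text{the clusters of $S$ differ})\le|S|\varepsilon^r .
\end{equation}
Indeed, in a monotone coupling, reveal the clusters of the larger
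configuration that touch an edge of $D\setminus D'$. The two conditional laws
agree on what remains.

Order the edges lexicographically, and let $A_e$ be the graph $A$ with the
edges after $e$ deleted. Then
$F(A)=-\sum_e\log\phi_{A_e}(e\text{ closed})$. Assign each term to the first
endpoint of $e$. Let $a\in[0,C\varepsilon]$ be the total assigned to a point
of the full lattice, which is well defined by Eq.~(\ref{mix}). Let $g(x,A)$ be
the total assigned to $x\in A$ minus $a$, and put $g(x,A)=0$ for $x\notin A$.
By Eq.~(\ref{mix}),
\begin{equation}\label{ql}
|g(x,A)-g(x,A')|\le C\varepsilon^{\max(r,1)}
\end{equation}
if $A$ and $A'$ have the same points of the kind of $x$ within distance
$r\ge0$ of $x$. Moreover $g$ vanishes for the full lattice. With
$G(A)=\sum_xg(x,A)$ and $\theta=q^{-1/8}e^{-a/4}$, Eq.~(\ref{weight}) becomes
\begin{equation}\label{weight2}
\phi_\Lambda(\Gamma)=e^{G(A(\Gamma))-G(\Lambda)}
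\prod_{\gamma\in\Gamma}\sqrt q\,\theta^{|\gamma|}.
\end{equation}
The volume terms have cancelled because the two phases have the same free
energy.

\subsection{Confinement of an interface}

We use the classical renewal decomposition of an interface~\cite{DKS}. We give
the argument because we need its dependence on $q$.

\begin{lemma}\label{interface}
There is $h$ with $\sqrt n\le h\le C\sqrt n$, at least a prescribed absolute
constant, for which the following holds. Let $D$ be a finite set of sites in
the columns $1,\dots,n$ below row $0$. Attach row $0$ to $D$ and wire it. Then
with probability at least $q^{-Ch}$ no open path joins row $0$ to row $-h$.
\end{lemma}

\begin{proof}
Take $h=\lceil C\sqrt n\rceil$ and $y_0=-\lfloor h/2\rfloor$. We first study
an auxiliary measure $\nu$ on a large box, with wired boundary down to row
$y_0$ and free boundary below. Outside the columns $0,\dots,n+1$, force the
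horizontal edges of row $y_0$ to be open and the edges just below that row to
be closed. The interface then follows two straight slits, joined by a medial
path $\gamma$ from $(-\frac12,y_0)$ to $(n+\frac32,y_0)$. As in
Eq.~(\ref{weight2}), its weight is proportional to $\theta^{|\gamma|}e^{G(A)}$,
where $A$ consists of the sites below and the faces above the interface. By
Eq.~(\ref{ql}), $G(A)$ is a constant plus $O(\varepsilon|\gamma|)$. Dominated
convergence thus lets us send the box to the whole plane.

\emph{Local form of the weight.} Write $g(x,A)$ as a telescoping sum over
$r\ge1$, whose $r$th partial sum is the value of $g$ when all points farther
than $r$ from $x$ are added to $A$. The $r$th term is
$O(\varepsilon^{\max(r-1,1)})$. It vanishes unless the interface passes within
distance $r$ of $x$, and it is determined by the interface within distance
$r+1$. For a term that can see a slit but not its end, subtract its value in
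the presence of the slit alone. This changes $G$ by a constant. Now share each
term equally among the corners of $\gamma$ within distance $r+1$ of $x$. Up to
a constant this gives
\[
G(A)=\sum_{v\in\gamma}\sum_{r\ge1}b_r(v,\gamma),\qquad
|b_r|\le\varepsilon_1^r,\qquad\varepsilon_1=q^{-1/20},
\]
where $b_r$ depends only on $\gamma$ in the ball of radius $r$ about the
corner $v$. For balls that miss the slits, the rule $b_r$ is translation
covariant. Since $G$ is invariant under the left-right mirror, we may average
and make the rule mirror covariant as well.

Add $\varepsilon_1^r$ to $b_r$, which replaces $\theta$ by a number
$\theta_1\in[\theta/2,\theta]$. Expand
$\prod_{v,r}[1+(e^{b_r}-1)]$. We obtain paths decorated with marked balls,
where a ball of radius $r$ has a weight in $[0,3\varepsilon_1^r]$.

\emph{Renewal structure.} Call a line $x=k+\frac12$, $-1\le k\le n+1$, a cut if
$\gamma$ visits it once and no marked ball meets it. The weight factorizes over
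the pieces into which the cuts divide the decorated path. For a piece of width
$X$, define its excess $e$ as the number of its corners, minus $2X$, plus the
sum of its marked radii. A line that is not a cut requires either two extra
corners or a marked ball, so $X\le1+3e$. Hence there are at most $C^e$ pieces
of excess $e\ge1$, each of weight at most
$\theta_1^{2X}(\theta_1+3\varepsilon_1)^e$. The only piece between consecutive
cuts with $e=0$ is flat, has $X=1$, and has weight $\theta_1^2$.

So there is $u\in(\frac12,1]$ such that multiplication by $(u/\theta_1^2)^X$
turns the weights of the pieces between consecutive cuts into a probability
law. Under this law the excess $e\ge1$ has probability at most
$(C\varepsilon_1)^e$. The rise $Y$ of a piece is symmetric, by mirror symmetry,
and has variance at most one.

With this normalization the total weight of all decorated paths is at most
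$C$. Indeed, the end pieces, which are the only ones that feel the slits, have
bounded total weight by the same count. The sequences of intermediate pieces
with a prescribed total width have total weight at most one.

For a lower bound, concatenate independent pieces until the horizontal
distance left first falls below $h/10$. By Kolmogorov's inequality and a union
bound, with probability at least $\frac12$ all partial sums of $Y$, and the
sizes of all pieces, are at most $h/100$. The endpoint can then be reached
with at most $h$ unmarked pieces having $(X,Y)=(1,0)$ or $(2,\pm1)$. Each of
these has probability at least $q^{-C}$. Thus with $\nu$-probability at least
$q^{-Ch}$ the interface stays within $h/4$ of row $y_0$.

\emph{Comparison.} On this event there is an open path joining the slits
strictly between the rows $0$ and $-h$, and its cluster does not reach row
$-h$. Condition on the topmost such path $\Pi$. Below $\Pi$ the conditional
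law has $\Pi$ wired, so it dominates the measure of the lemma restricted to
the edges below $\Pi$. Every path in $D$ from row $0$ to row $-h$ contains a
path from $\Pi$ to row $-h$ below $\Pi$. Averaging over $\Pi$ proves the
lemma.
\end{proof}

\section{Loss of relative entropy}

\subsection{Spectral gap on small domains}

The bound of Ref.~\cite{GL} is for boxes and fixed $q$. We need arbitrary
domains and explicit dependence on $q$, but a weaker bound is enough. The use
of thin strips goes back to Martinelli~\cite{Martinelli}, and the comparison
of dynamics follows Ullrich~\cite{Ullrich}.

\begin{lemma}\label{gap}
Let $n\ge2$ and let $D$ be a connected set of sites of diameter at most $11n$.
In both cases (D) and (O), the inverse spectral gap of the SW algorithm on $D$
is at most $q^{C\sqrt n\log n}$. It is also at most $C_nq$ if $q\ge C_n$, where
$C_n$ depends only on $n$ and may be taken increasing.
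\end{lemma}

\begin{proof}
\emph{Single-spin dynamics.} Consider Potts models on arbitrary subsets of a
rectangle with $12n$ columns and $R\le12n$ rows. The boundary is free, except
that any sites in the row just above may be attached and given fixed spins.
Let $K(R)$ be the best constant such that all these models satisfy
\[
\Var f\le K(R)\sum_x\E\Var(f\mid\sigma_y,\ y\ne x).
\]
The canonical paths that change the spins column by column cross at most $R+1$
bonds. They give $K(R)\le CnR\,q^{CR}$, as in Ref.~\cite{Martinelli}.

Take $h$ from Lemma~\ref{interface} for $12n$ columns, and let $R>20h$. Let
$D_-$ be the part of the domain in the lowest $\lceil R/2\rceil$ rows, and let
$D_1$ be the part in the lowest $\lceil R/2\rceil+3h$ rows. Let $X_1$ be the
spins outside $D_1$. Let $X_2$ be the clusters that meet $D_-$, together with
their spins.

Given $X_1$, the bonds in $D_1$ follow the measure with the row above $D_1$
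wired, conditioned on the decreasing event that unequal fixed spins are not
connected. By Lemma~\ref{interface}, with probability at least $\mu=q^{-Ch}$
the clusters of that row descend less than $h$ rows. Given these clusters, the
rest is a free measure. By Eq.~(\ref{mix}), the law of $X_2$ is then within
$Cn^2\varepsilon^h\le\frac14$ of a fixed law in total variation. So any two
conditional laws of $X_2$ given $X_1$ have overlap at least $\mu/2$.

The maximal correlation $\rho$ of $X_1$ and $X_2$ therefore satisfies
$\rho^2\le1-\mu/2$, and
\[
\Var f\le(4/\mu)\bigl[\E\Var(f\mid X_1)+\E\Var(f\mid X_2)\bigr].
\]
Given $X_1$ or $X_2$, the remaining spins form a model of the same class with
fewer rows. Extra conditioning lowers the mean single-spin variances. Thus
$K(R)\le(8/\mu)K(\lceil R/2\rceil+3h)$. After $O(\log n)$ iterations we get
$K(12n)\le q^{C\sqrt n\log n}$.

\emph{Comparison.} For $f=f(\xi)$ put
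$\mathcal E(f)=\sum_e\E\Var(f\mid\xi_{e'},\ e'\ne e)$. In case (D) the bonds
are independent given $\sigma$, so $\E\Var(f\mid\sigma)\le\mathcal E(f)$. Let
$\xi^x$ be $\xi$ with the edges at $x$ closed. Since
$\E[f(\xi^x)\mid\sigma]$ does not depend on $\sigma_x$, the mean variance of
$\E[f\mid\sigma]$ under an update at $x$ is at most
$\E[f(\xi)-f(\xi^x)]^2$. All single-edge conditional probabilities are at
least $q^{-C}$, so the sum of these terms over $x$ is at most
$q^C\mathcal E(f)$. Hence
\[
\Var f\le q^CK(12n)\,\mathcal E(f).
\]
This inequality involves only $\phi_D$, so it also holds in case (O). In
either case, given the other bonds, a bond has equal end spins with
probability at least $q^{-1}$. Each term of $\mathcal E(f)$ is therefore at
most $q^C\E\Var(f\mid\sigma)$. The SW gap is the infimum of
$\E\Var(f\mid\sigma)/\Var f$, and the first bound follows.

\emph{Second bound.} Order the $N$ sites lexicographically. Call a state
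$j$-clean if the first $j$ sites touch no edge of $\xi$ in case (D), or no
edge of $S$ in case (O). We claim that one step keeps a $j$-clean state
$j$-clean with probability at least $1-4N/q$. If $j<N$, we claim that it makes
the state $(j+1)$-clean with probability at least $1/(8q)$.

In case (D), each edge at the first $j$ sites has equal end spins with
probability $1/q$. Independently, the two edges from site $j+1$ to later sites
are both refused with probability $(1-p)^2\ge1/(4q)$.

In case (O), a cycle of the new $\xi$ through one of the first $j$ sites
requires both forward edges of its first site to be in $\eta$. This has
probability at most $N/q$. Otherwise the flow vanishes at the first $j$ sites.
The two forward edges of site $j+1$ then carry opposite flows, which vanish
with probability at least $1/q$. This proves the claim.

The cleanness index thus dominates a chain on $\{0,\dots,N\}$ that rises with
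probability $1/(8q)$ and drops to zero with probability $4N/q$. For $q$ large
in terms of $N$, this chain is at $N$ after $q$ steps with probability at least
some $c_N>0$. There is only one $N$-clean state, so $(1-{\rm gap})^q\le1-c_N$.
\end{proof}

\subsection{Entropy factorization with defects}

For a law $Q$ of $(\sigma,\xi)$, let $H$ be its entropy relative to $\pi$, and
let $H_\sigma$ and $H_\xi$ be the relative entropies of its marginals. Put
$\mathcal D=2H-H_\sigma-H_\xi$. An inequality $H\le\alpha\mathcal D$ is the
spin/edge factorization of Ref.~\cite{BCPSV}, where it is derived from strong
spatial mixing using Ref.~\cite{CP}. That hypothesis fails at phase
coexistence. We show that the inequality survives up to a term linear in the
length of the large loops.

\begin{lemma}\label{factor}
For $n\ge C$, every rectangle $\Lambda$ and every $Q$,
\begin{equation}\label{fac}
H\le\alpha_n\mathcal D+C\log q\;\E_QW_n+C|\Lambda|\varepsilon^n .
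\end{equation}
Here $1\le\alpha_n\le q^{C\sqrt n\log n}$. Also
$\alpha_n\le C_nq\log q$ if $q\ge C_n$, after enlarging $C_n$.
\end{lemma}

\begin{proof}
\emph{Small domains.} On a domain as in Lemma~\ref{gap}, consider the chain
that resamples one of $\sigma$ and $\xi$, chosen at random. Its gap is at least
one quarter of the SW gap. A finite reversible chain satisfies
${\rm Ent}(f^2)\le C\log(1/\pi_{\min})\,{\rm gap}^{-1}\mathcal E(f,f)$, where
$\mathcal E$ is its Dirichlet form~\cite{DSC}. Apply this with $f^2=dQ/d\pi$,
and use $\Var f\le{\rm Ent}(f^2)$ conditionally on $\sigma$ and on $\xi$. This
gives $H\le\alpha\mathcal D$ with $\alpha=Cn^2\log q/{\rm gap}$.

Equivalently, $H_\sigma+H_\xi\le(2-1/\alpha)H$, and this form passes to
products. Indeed, expand all three entropies by the chain rule over the
factors. By convexity, the terms of $H_\sigma$ and $H_\xi$ only increase if we
condition on both variables of the earlier factors. The inequality for one
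factor can then be applied term by term.

\emph{Cutting along lines.} Let $s=\lceil5n\rceil$. Let $S_1$ and $S_2$ be the
rows $y\equiv0$ and $y\equiv s$ modulo $2s$, and let $S_3$ and $S_4$ be the
corresponding columns. For a union $S$ of these, let $\Gamma(S)$ be the family
of loops that use a corner of a site of $S$. It is complete, because a loop
surrounding a site of a line must cross that line. It covers all corners of
$S$, so it takes the value $\Gamma$ with probability $\phi_\Lambda(\Gamma)$.
Let $I(S)$ be the relative entropy of its law under $Q$.

Let $(S,S')=(S_1,S_2)$ and $S_0=\emptyset$, or let $(S,S')=(S_3,S_4)$ and $S_0$
be $S_1$ or $S_2$. Write $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$ for the families
of $S_0$, $S_0\cup S$, $S_0\cup S'$ and $S_0\cup S\cup S'$. Submodularity of
the Shannon entropy gives
\begin{equation}\label{sub}
I(S_0\cup S)+I(S_0\cup S')\le H_\xi+I(S_0)+\E_Q\log
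\frac{\phi_\Lambda(\Gamma_0)\phi_\Lambda(\Gamma_3)}
{\phi_\Lambda(\Gamma_1)\phi_\Lambda(\Gamma_2)} .
\end{equation}

To bound the logarithm, add the missing large loops to each of the four
families, outer loops first. When $\gamma$ is added, no earlier loop lies
inside it. At a point $x$ at distance $d$ from $\gamma$, the value of $g$
changes by $O(\varepsilon^{\max(d-2,1)})$. Outside $\gamma$ this is
Eq.~(\ref{ql}). Inside $\gamma$ the old and new values are both that small. By
Eq.~(\ref{weight2}), the logarithm changes in total by at most $CW_n\log q$.

After this, $\Gamma_1\setminus\Gamma_0$ and $\Gamma_2\setminus\Gamma_0$ are
disjoint and lie within distance $n+1$ of $S$ and $S'$, respectively. The
products in Eq.~(\ref{weight2}) cancel in the ratio. Every point is at distance
at least $s/2$ from $S$ or from $S'$. So its four values of $g$ cancel in pairs
up to $C\varepsilon^n$. The logarithm in Eq.~(\ref{sub}) is thus at most
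$CW_n\log q+C|\Lambda|\varepsilon^n$. Using Eq.~(\ref{sub}) three times,
\begin{equation}\label{four}
H_\xi\le\sum_{i=1,2}\sum_{j=3,4}\bigl[H_\xi-I(S_i\cup S_j)\bigr]
+C\log q\;\E_QW_n+C|\Lambda|\varepsilon^n .
\end{equation}

\emph{Conditioning on a grid.} Each bracket is the conditional relative entropy
of $\xi$ given $\Gamma=\Gamma(S_i\cup S_j)$. The family $\Gamma$ determines
which of its loops border the same cluster of $\omega$. Let $\kappa$ list the
spins of these clusters. Under $\pi$, given $\Gamma$, the list $\kappa$ is
independent of $\xi$. By convexity, the bracket is therefore at most the
conditional relative entropy of $(\sigma,\xi)$ given $(\Gamma,\kappa)$.

Each component of $A(\Gamma)$ lies in one square of the grid, and so has
diameter at most $11n$. It surrounds no loop of $\Gamma$, since these all meet
the grid. Given $(\Gamma,\kappa)$, the measure $\pi$ is thus a product over the
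components. A factor is of case (D) if its points carry spins, and otherwise of
case (O), with the outer spin given by $\kappa$. So the bracket is at most
$\alpha$ times the mean of $\mathcal D$ for the conditional laws. By the chain
rule, conditioning on $(\Gamma,\kappa)$ does not increase $H-H_\sigma$ or
$H-H_\xi$ on average. Each bracket is therefore at most $\alpha\mathcal D$.
Finally $H\le H_\xi+\mathcal D$, and we take $\alpha_n=4\alpha+1$.
\end{proof}

\subsection{Consequence for the dynamics}

We apply Lemma~\ref{factor} to the chain conditioned on an arbitrary event.
This turns it into a bound on rare events.

\begin{lemma}\label{warm}
Let $n\ge C$, let the sides of $\Lambda$ be at most $q^{n^{0.7}}$, and let
$t\ge\tau\ge\alpha_nn\log q$. Let $\mathcal A$ be an event of the trajectory
up to time $t$ on which $M_n(\tau)\le w$. The law of $(\sigma_t,\xi_t)$ given
$\mathcal A$ has relative entropy at most
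\[
C_1w\log q+2\log\frac1{\Prob(\mathcal A)}+q^{-n/5},
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Number the half-steps by $s$, and let $H(s)$ be the relative entropy after $s$
half-steps under $\Prob(\cdot\mid\mathcal A)$. Let $c_s$ be the mean relative
entropy of the transition $s\to s+1$ given the past, with respect to the SW
rule. By the chain rule, $\sum_sc_s=\log[1/\Prob(\mathcal A)]$.

Suppose that this transition resamples $\xi$; the other case is symmetric. By
convexity,
\[
H(s+1)\le H_\sigma(s)+c_s,\qquad H(s)-H_\xi(s)\le c_{s-1}.
\]
The second inequality holds because the preceding half-step resampled
$\sigma$. For $1\le s<2\lfloor\tau\rfloor$, Eq.~(\ref{fac}) gives
$H(s)\le\alpha_n\mathcal D(s)+\Delta$ with $\Delta=C_1w\log q+q^{-n/4}$.
Combining the three inequalities,
\[
H(s+1)-\Delta\le(1-1/\alpha_n)[H(s)-\Delta]+c_s+c_{s-1}.
\]
For later $s$ we use only $H(s+1)\le H(s)+c_s$. Since
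$H(1)\le C|\Lambda|\log q$ and $e^{-\tau/\alpha_n}\le q^{-n}$, iteration proves
the lemma.
\end{proof}

\section{Trapping in the pure phases}

\subsection{Propagation of influence}

Lemma~\ref{gap} allows small domains a relaxation time of order $q$. To start
the induction, we must know that influence spreads on this slow time scale
too.

\begin{lemma}\label{local}
Let $r\ge1$ and $\ell\ge Cr^5(1+\tau/q)$. Run the chain on a rectangle, or on a
torus of side larger than $3\ell$. Let $B_i$ be disjoint boxes, each the
intersection of the system with a $3\ell\times3\ell$ square. Call the central
$\ell\times\ell$ part of that square the cell of $B_i$. The chain can be
coupled with independent chains $\xi^i$ on the $B_i$, of the same case and
started from $\emptyset$, and events ``$B_i$ fails'' can be defined, so that
the following holds.

(i) Any $j$ given boxes all fail with probability at most $e^{-j\ell/(8r)}$.

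(ii) If $B_i$ does not fail and all loops of $\xi^i$ up to time $\tau$ have
diameter less than $r$, then $\xi_t=\xi^i_t$ within distance $\ell/3$ of the
cell for all $t\le\tau$.
\end{lemma}

\begin{proof}
Use the same bond variables in the global and local chains. In each box we
build an increasing set $U_t$ of sites, where $U_0$ consists of the sites with
a neighbor outside the box. We maintain the following property of the edge
sets $\xi_t$ in case (D), and of $S_t$ in case (O). The global and local sets
agree on all edges with an endpoint in $B_i\setminus U_t$, and they contain no
edge from $B_i\setminus U_t$ to $U_t$.

In case (D), give the common clusters outside $U_{t-1}$ the same spins in both
chains, and draw all other spins independently. Then $\xi_t$ and $\xi_t^i$
agree between sites outside $U_{t-1}$. Form $U_t$ by adding each component of
this common configuration that has an open edge to $U_{t-1}$ in either chain.
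Call an edge leaving $U_{t-1}$ \emph{triggered} if its end spins are equal in
either chain. Given the past and all other spins, this has probability at most
$2/q$, since the outer endpoint lies in a common cluster with a fresh spin.

In case (O), $\xi_t$ and $\xi^i_t$ agree on all edges with an endpoint in
$B_i\setminus U_{t-1}$. Form $U_t$ by adding each component of $\xi_t$ on
$B_i\setminus U_{t-1}$ that has at least two open edges to $U_{t-1}$. Any other
component is attached by at most a bridge, which carries no flow. In both
chains the flow on it is uniform and independent of the remaining flow. We take
it to be the same in both, and draw the remaining flows independently. Call an
edge \emph{triggered} if it and another edge of the box within distance $r+2$
both lie in $\eta_t$. This has probability at most $Cr^2/q$.

In both cases the property is preserved and the local chains are independent.
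Given the past, the bounds on triggering multiply for edges in different boxes.

Put $J=\lfloor\ell/(4r)\rfloor$. Say that $B_i$ fails if it contains $J$ edges
triggered at strictly increasing times up to $\tau$, with consecutive edges at
distance at most $r+2$. The sum of the probability bounds over all such
sequences is at most
\[
C\ell^2(Cr^2)^J\frac{\tau^J}{J!}\Bigl(\frac{Cr^2}q\Bigr)^J
\le C\ell^2e^{-J}\le e^{-\ell/(8r)} .
\]
These sums multiply over boxes, which proves (i).

Under the hypothesis of (ii), every added component has diameter less than $r$
and is attached to $U_{t-1}$ by a triggered edge. In case (O) this is because
the attaching edges are not in $S_{t-1}$, and so lie in $\eta_t$. If $U_t$ came
within distance $\ell/3$ of the cell, tracing the attachments back to $U_0$
would show that $B_i$ fails.
\end{proof}

\subsection{Induction on scales}

Let $\mathsf P(n,\tau,L,\lambda)$ be the statement that on every rectangle
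with sides at most $L$,
\[
\Prob[M_n(\tau)\ge w]\le q^{-\lambda w^{0.9}}\qquad\text{for all }w\ge n .
\]
The bound then holds for all $w>0$. The statement persists if $n$ is increased
or if $\tau$, $L$ or $\lambda$ is decreased. The next lemma extends it first in
time and then in space.

\begin{lemma}\label{step}
There are absolute constants $K$ and $n_0$ such that the following holds for
$n\ge n_0$ and $n^{-0.11}\le\lambda\le1$.

(i) If $L\le q^{n^{0.7}}$ and $\tau\ge\alpha_nn\log q$, then
$\mathsf P(n,\tau,L,\lambda)$ implies $\mathsf P(n,q^{n^{0.7}},L,\lambda/K)$.

(ii) If $V\ge\max(\tau/q,\,n,\,C\log q)$, then
$\mathsf P(n,\tau,V^{1000},\lambda)$ implies
$\mathsf P(n,\tau,q^{n^{0.77}},\lambda/K)$.
\end{lemma}

\begin{proof}
(i) Let $K_0=\max(1,64C_1)$ and $t>\tau$. Apply Lemma~\ref{warm} to
\[
\mathcal A=\{M_n(\tau)\le w/K_0,\ W_n(\xi_t)\ge w\}.
\]
By Lemma~\ref{peierls}(ii), a law concentrated on $W_n\ge w$ has relative
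entropy at least $(w/32)\log q-\log2$. Hence
$\Prob(\mathcal A)\le2q^{-w/128}$. Summing over $t$, for $w\ge n$,
\[
\Prob\bigl[M_n(q^{n^{0.7}})\ge w\bigr]
\le q^{-\lambda w^{0.9}/K_0}+2q^{n^{0.7}-w/128}
\le q^{-\lambda w^{0.9}/(2K_0)} .
\]

(ii) Put $L=q^{n^{0.77}}$, so that $\log L\le V^2$. Tile the rectangle with
cells of side $\ell$, and split them into nine classes within which the boxes
$B_i$ are disjoint. If $M_n(\tau)\ge w$, then at some time the cells of one
class contain at least $w/9$ corners of large loops. Fix the class, apply
Lemma~\ref{local}, and let $M^i$ be the value of $M_n(\tau)$ for $\xi^i$. If
the hypothesis of Lemma~\ref{local}(ii) holds for $B_i$, its cell contributes
at most $M^i$. Any cell contributes at most $4\ell^2$.

For $w\ge V^{150}$ take $r=n$ and $\ell=\lceil V^7\rceil$. At least
$w/(72\ell^2)$ boxes must fail, or at least that many must have $M^i>0$. The
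probability that $j$ given boxes all do the former, or all do the latter, is at
most $(eL^2)^{-j}$. Here we used $\lambda n^{0.9}\ge n^{0.79}$. There are at
most $L^2$ boxes, so
\[
\Prob[M_n(\tau)\ge w]\le18e^{-w/(72\ell^2)}\le q^{-w^{0.9}} .
\]

For $n\le w\le V^{150}$ take $r=V^{150}$ and $\ell=\lceil V^{752}\rceil$. Some
box fails with probability at most $L^2e^{-\ell/(8r)}\le q^{-w}$. If none fails,
then necessarily $\sum_iM^i\ge w/9$, since otherwise all local loops have
diameter less than $r$ and the class contributes less than $w/9$. Now
\[
\E\,q^{\lambda(M^i)^{0.9}/2}\le1+\sum_{k\ge n}q^{-k^{0.79}/2}\le1+L^{-2}.
\]
The $M^i$ are independent and $x\mapsto x^{0.9}$ is subadditive. So
$\sum_iM^i\ge w/9$ has probability at most $e\,q^{-\lambda w^{0.9}/18}$.
Summing over the classes completes the proof.
\end{proof}

\begin{lemma}\label{all}
There are absolute constants $n_1$ and $q_0$ such that
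$\mathsf P(n,q^{n^{0.6}},q^{n^{0.7}},n^{-0.1})$ holds for all $n\ge n_1$ and
$q\ge q_0$. In particular, on these rectangles a large loop appears by time
$q^{n^{0.6}}$ with probability at most $q^{-n^{0.8}}$.
\end{lemma}

\begin{proof}
Enlarge $n_0$, independently of $q$, so that for $n\ge n_0$
\[
n^{0.01}\ge K^2,\qquad n^{0.04}\ge1000,\qquad
\alpha_nn\log q\le q^{n^{0.6}} .
\]
Put $n_1=n_0^{1.1}$. Let $\mathsf H(n)$ be the statement that
$\mathsf P(n,\tau,q^{n^{0.7}},n^{-0.1})$ holds for some
$\tau\ge\alpha_nn\log q$.

\emph{Start.} Let $n_0\le n<n_1$, $V=q^{1/10000}$ and $\tau=qV$. A rectangle
with sides at most $V^{1000}=q^{1/10}$ has
$\phi_\Lambda(\emptyset)=e^{-F(\Lambda)}\ge\frac12$, since
$F(\Lambda)\le C\varepsilon q^{1/5}$. Our chain is the stationary chain
conditioned on $\xi_0=\emptyset$. By Lemma~\ref{peierls}(ii), for $w\ge n$,
\[
\Prob[M_n(\tau)\ge w]\le4\tau q^{-w/32}\le q^{-w^{0.9}} .
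\]
Choose $q_0$ so that $V\ge\max(n_1,C\log q)$, and so that
$\tau\ge\alpha_nn\log q$ for these $n$. The latter is possible because
$\alpha_n\le C_nq\log q$. Lemma~\ref{step}(ii) now gives $\mathsf H(n)$.

\emph{Step.} Assume $\mathsf H(n)$. Lemma~\ref{step}(i) gives
$\mathsf P(n,q^{n^{0.7}},q^{n^{0.7}},n^{-0.1}/K)$. Apply Lemma~\ref{step}(ii)
with $\tau=V=q^{n^{0.66}}$, for which $V^{1000}\le q^{n^{0.7}}$. We obtain
$\mathsf P(n,q^{n^{0.66}},q^{n^{0.77}},n^{-0.11})$. This implies the assertion
of the lemma for $n^{1.1}$, and hence also $\mathsf H(n^{1.1})$. Every
$n\ge n_1$ is reached in this way.
\end{proof}

\subsection{Proof of the theorem}

From now on constants may depend on $q$. Take a rectangle with sides at most
$q^{n^{0.7}}$ and a time $t\ge\tau=q^{n^{0.6}}$. Apply Lemma~\ref{warm} with
$w=0$ and $\mathcal A=\{M_n(\tau)=0\}$. By Lemma~\ref{all} and Pinsker's
inequality,
\begin{equation}\label{tv}
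\|{\rm law}(\sigma_t,\xi_t)-\pi\|_{\rm TV}\le Cq^{-n^{0.8}/2}.
\end{equation}
The choice $n=(\log_qL)^{10/7}$ proves (d).

For (c) we may assume that $t$ is large. Take $n=r=(\log_qt)^{5/3}$, so that
$\tau=t$, and apply Lemma~\ref{local} to one box with $\ell=t^2$. Its side is
less than both $L$ and $q^{n^{0.7}}$. The chains on the torus and on the box
agree in the cell except with probability $q^{-n^{0.8}}+e^{-\ell/(8n)}$. The
chain on the box satisfies Eq.~(\ref{tv}). By Eq.~(\ref{mix}), its equilibrium
law in the cell is within $\ell^2\varepsilon^\ell$ of the infinite-volume law.
Since $n^{0.8}=(\log_qt)^{4/3}$, this proves (c).

Next apply Lemmas~\ref{local} and \ref{all} with $n=r=k$ and $\ell=k^7$. For
integers $k$ with $\max(t,C)\le k\le L^{1/8}$, and any site $x$ of the torus,
they give
\begin{equation}\label{tail}
\Prob(\text{the $\xi_t$-cluster of $x$ has diameter}\ge k)\le2q^{-k^{0.8}}.
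\end{equation}
Put $k_*=\lfloor L^{1/8}\rfloor\ge t$. Bounded values of $L$ are covered by the
choice of $c$.

In case (D), $L^2\langle|m|^2\rangle$ is the mean size of the cluster of the
origin. Clusters of diameter less than $t$ contribute as in the disordered
phase up to $Ct^2\delta(t)$, by (c). By Eq.~(\ref{tail}), the others contribute
at most
\[
C\sum_{k\ge t}k^2q^{-k^{0.8}}+2L^2q^{-k_*^{0.8}} .
\]
A similar bound holds in equilibrium by Lemma~\ref{peierls}(i). Decreasing $c$
gives (a).

In case (O), all $\xi_t$-clusters have diameter less than $k_*$, except with
probability $2L^2q^{-k_*^{0.8}}$. The spins not surrounded by a circuit of
$\xi_t$ then form one cluster of $\omega_t$. Every other cluster has at most
$k_*^2$ spins. These clusters receive independent spins, so their contribution
to $m$ has root mean square at most $k_*/L$. Thus $\langle|m|\rangle$ differs
by $O(L^{-1/2})$ from the probability that no circuit of $\xi_t$ surrounds the
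origin. In the ordered phase this probability is $m_{\rm ord}$. Circuits of
diameter less than $t$ are controlled by (c), and larger ones by
Eq.~(\ref{tail}) and Lemma~\ref{peierls}(i). This proves (b). \qed

\section{Discussion}

Ref.~\cite{NT} analyzes the ordering process through the curve
$L\langle|m(t,L)|\rangle$. By (a), for $q\ge q_0$ and $L\to\infty$, this curve
is at most $[\chi_{\rm dis}+\delta(t)]^{1/2}$, and so is bounded uniformly in
time. By (b), the decay curve levels off at $m_{\rm ord}$. In both processes
the deviation from the pure phase decays faster than every power of $t$. For
these $q$, a power law can therefore describe only a transient, and it is not
a general asymptotic signature of first-order transitions. The order of limits
matters, since on a fixed torus the two curves must eventually meet.

Our $q_0$ is very large and we have not estimated it. The theorem thus does not
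conflict with the data at $q=5$. We expect the same conclusions for every
$q\ge5$, with the observed power law as a long transient, but we have not
proved this. Large $q$ enters in Sec.~III and at the start of the induction.
The latter use seems the more serious one, because for small $q$ the two
initial states are not close to the pure phases on any scale. The exponents
$4/3$ and $6/7$ come from convenient choices in Lemma~\ref{all} and are not
expected to be sharp.

\section{Summary}

We have determined the long-time behavior of the SW algorithm in the NER
setting at the first-order transition of the 2D Potts model with large $q$. In
the thermodynamic limit, the perfectly-disordered and perfectly-ordered states
converge to their own pure phases and never leave them. The plateaus are
$\chi_{\rm dis}$ and $m_{\rm ord}$, and the error is at most of order
$\exp[-c(\log t)^{4/3}]$. The proof alternates two steps. An entropy inequality
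with a cost linear in the length of the large loops extends control in time,
and a bound on the spread of influence extends it in space.

\end{document}
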